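\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\an}[1]{\|#1\|_{\wedge}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\St}{St}

\title{A homological formula for the complexity of PL-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Matveev--Martelli complexity of a compact PL manifold of dimension at least five equals the $\ell^1$-norm of its fundamental class in a complex of integral alternating chains. This norm is a lower bound in smaller dimensions too, and in dimension four it is attained after connected sums with $S^2\times S^2$.

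It follows that in dimension at least five complexity is a homotopy invariant, is additive under connected sums, and does not exceed the integral simplicial volume. We compute it for a family of lens spaces. We also show that it bounds the Gromov norm of every closed manifold, with no hypothesis on torsion, and that each dimension has finitely many elliptic manifolds of bounded complexity.
\end{abstract}

\maketitle

\section*{Introduction}
Matveev \cite{Mat} measured a compact 3-manifold by counting the vertices of its spines, and Martelli \cite{Mar} carried this \emph{complexity} $c(M)$ to compact PL manifolds of every dimension $n$. The results of \cite{Mar} include the following estimates.
\begin{description}
\item[Gromov norm] For a closed manifold with virtually torsion-free fundamental group, $c(M)$ lies between $\|M\|$ and the size of any triangulation.
\item[positivity] Closed aspherical manifolds have non-zero complexity.
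\item[subadditivity] $c(M\#N)\leqslant c(M)+c(N)$ when $n\geqslant 3$.
\end{description}
These leave a wide gap. The upper bounds depend on the PL structure, while the lower bounds see only the homotopy type. Complexity was later compared with simplicial volume along finite coverings in \cite{FFM}, but as far as we know it has not been identified with any other invariant in high dimensions.

We close the gap when $n\geqslant 5$. Suppose for simplicity that $M$ is closed and oriented, with fundamental group $G$. Consider integral combinations of alternating symbols $g_0\wedge\dots\wedge g_k$, with $g_i\in G$, taken up to left translation. They form a chain complex, in which $M$ has a fundamental class. Let $\an M$ be the least number of symbols needed to write a cycle in this class. Our main theorem says that
$$c(M)=\an M \qquad\text{for every } n\geqslant 5.$$
There is no hypothesis on $G$. The formula holds for non-orientable manifolds, with twisted coefficients. It also holds for manifolds with boundary, where the $g_i$ are replaced by boundary components of the universal cover.

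Several questions raised in \cite{Mar} are thus answered in dimension $n\geqslant 5$. Complexity is additive under connected sums. It does not distinguish PL structures, and is in fact a homotopy invariant. It vanishes when the fundamental group has order $2$ or $3$. Other questions, on the Gromov norm in the presence of torsion and on finiteness for elliptic and cusped hyperbolic manifolds, are answered without this restriction on $n$.

The formula is false in dimension three, where complexity is not a homotopy invariant. In dimension four we prove it only after stabilizing with copies of $S^2\times S^2$. In particular we do not decide whether every simply connected 4-manifold has complexity zero.

The proof has three steps. First, the $n+1$ regions around a vertex of a spine determine a symbol, and these symbols add up to a fundamental cycle. Second, every fundamental cycle is realized by a simple polyhedron with one vertex for each symbol. This is an equivariant form of Hopf's cancellation of preimages. The polyhedron obtained is usually far from being a spine. In the third step we turn it into one without creating vertices, by combining Martelli's drilling with the classical trading of 1-handles \cite{RS, Wall}.

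Some of the ingredients have a history. For closed manifolds, the chain complex is the one defining Zarelua's exterior homology \cite{Za, Pi}. The first step is close to Gromov's amenable reduction lemma \cite{Gr2, AK}, where simplexes with a repeated colour are discarded from real cycles. For manifolds with boundary, our norm is an integral relative of the ideal simplicial volume of Frigerio and Moraschini \cite{FM}. Babenko \cite{Ba} and Brunnbauer \cite{Br} showed that various riemannian invariants depend only on the fundamental class in group homology, and our theorem is a result of the same kind. Its main new content is the upper bound on $c(M)$.

\subsection*{Structure of the paper}
The results are stated in Section \ref{main:sec}, and what we use from \cite{Mar} is recalled in Section \ref{simple:sec}. The norm is defined in Section \ref{chains:sec}. Section \ref{cycles:sec} contains the first two steps of the proof and Section \ref{drilling:sec} the third. The applications occupy Sections \ref{sums:sec} to \ref{riem:sec}, and Section \ref{four:sec} treats dimension four.

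\section{Main results}\label{main:sec}
Manifolds are PL, compact, and of dimension $n\geqslant 2$. They are connected unless we say otherwise. The \emph{alternating norm} $\an M$ is introduced in Definition \ref{norm:defn}.

\begin{description}
\item[formula] Every manifold satisfies $\an M\leqslant c(M)$. Equality holds if $n\geqslant 5$.
\end{description}
This is the content of Theorems \ref{lower:teo} and \ref{main:teo}.

\subsection*{Topological operations}
Matveev's additivity theorem in dimension three has the following counterpart.
\begin{description}
\item[additivity] If $n\geqslant 5$, the complexity of a connected sum, or of a boundary connected sum, is the sum of the complexities of the summands.
\end{description}
We also obtain an estimate for products of closed manifolds.
\begin{description}
\item[products] If $M^m$ and $N^n$ are closed with torsion-free fundamental groups and $m+n\geqslant 5$, then
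$c(M\times N)\leqslant (m+1)(n+1)(m+n)!\,c(M)\,c(N)$.
\end{description}
See Section \ref{sums:sec} for both.

\subsection*{Homotopy type}
Here we suppose $n\geqslant 5$.
\begin{description}
\item[degree one] If there is a degree-one map $M\to N$, then $c(N)\leqslant c(M)$. Hence $c(M)$ depends only on the homotopy type of $(M,\partial M)$.
\item[complexity zero] A closed manifold with torsion-free fundamental group has complexity zero if and only if it is inessential.
\item[small groups] We have $c(M)=0$ if $|\pi_1(M)|<n$, and also if $M$ is closed and $|\pi_1(M)|=n$.
\end{description}
The formula also yields exact non-zero values.
\begin{description}
\item[lens spaces] Let $p=2d+1\geqslant 7$ be prime. The complexity of the lens space $L(p;q_1,\dots,q_d)$ is the least $|r|$ such that $r\,q_1\cdots q_d\equiv d! \pmod p$.
\end{description}
The proofs are in Section \ref{homotopy:sec}.

\subsection*{Gromov norm and riemannian geometry}
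For an orientable $M$, let $\|M\|_\Z$ be the least number of singular simplexes in an integral fundamental cycle.
\begin{description}
\item[Gromov norm] If every boundary component has amenable fundamental group, for instance if $M$ is closed, then $\|M\|\leqslant c(M)$.
\item[integral simplicial volume] If $n\geqslant 5$, then $c(M)\leqslant\|M\|_\Z$.
\end{description}
In dimension three the second inequality fails, even up to a constant \cite{BF}. Finiteness was proved in \cite{Mar} for closed hyperbolic manifolds, and we extend it to two more classes.
\begin{description}
\item[finiteness] Given $n\geqslant 4$ and $k$, only finitely many elliptic or cusped hyperbolic $n$-manifolds have complexity at most $k$.
\end{description}
See Sections \ref{gromov:sec} and \ref{riem:sec}.

\subsection*{Low dimensions}
The homotopy equivalent lens spaces $L(7,1)$ and $L(7,2)$ have complexities $4$ and $2$, see \cite{Mat}. So the formula fails for $n=3$. For $n=4$ we prove the following in Section \ref{four:sec}.
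\begin{description}
\item[stabilization] Every 4-manifold satisfies $c\big(M\#r(S^2\times S^2)\big)=\an M$ for all sufficiently large $r$.
\end{description}

\section{Simple polyhedra}\label{simple:sec}
We use \cite{RS} for PL topology. Statements of \cite{Mar} are numbered as in the arXiv version of October 2008. The barycentric subdivision of a triangulation $T$ is denoted by $T'$, and the barycenter of a simplex $\rho$ by $\hat\rho$.

\subsection{Spines}
Let $\Pi^{m}\subset\Delta^{m+1}$ be the cone from the barycenter over the $(m-1)$-skeleton. A compact polyhedron $P\subset\inte M$ is \emph{simple} if near each point of $P$ the pair $(M,P)$ looks like $(\Delta^{n-k},\Pi^{n-k-1})\times D^k$ near its center, for some $0\leqslant k<n$. Near such a point $P$ cuts $M$ into $n-k+1$ pieces. The points with $k=0$ are the \emph{vertices} of $P$, and those with $k\leqslant 1$ form its \emph{1-skeleton}. We call the components of $M\setminus P$ the \emph{regions} of $P$.

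A polyhedron $P\subset \inte M$ is a \emph{spine} if $M$ collapses onto it after the interiors of finitely many disjoint balls are removed. The regions of a simple spine are open balls, together with one open collar for each boundary component \cite[Proposition 4.4]{Mar}. The least number of vertices of a simple spine is $c(M)$.

\subsection{Basic tools}
We need the following results of Martelli. In them manifolds may be disconnected.

\begin{teo}[Martelli]\label{tools:teo}
Let $Q\subset\inte M$ be a simple polyhedron with $k$ vertices.
\begin{enumerate}
\item Let $K\subset\inte M$ be a compact polyhedron missing the 1-skeleton of $Q$. Let $V$ be its regular neighborhood in the second barycentric subdivision of a triangulation of $(M,Q,K)$. Then $(Q\setminus V)\cup\partial V$ is simple and has $k$ vertices.
\item If $Y$ is a regular neighborhood of a compact subpolyhedron of $Q$, then $c(Y)\leqslant k$.
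\item Attaching a handle of index at most $n-2$ does not increase complexity. If $n\geqslant 3$, attaching an $n$-handle does not change it.
\item If $n\geqslant 3$, complexity is subadditive under connected sums and boundary connected sums.
\item A $d$-sheeted covering of $M$ has complexity at most $d\cdot c(M)$.
\end{enumerate}
\end{teo}
These are Lemma 6.1 and Theorems 7.5, 8.4, 8.9, and 9.1 of \cite{Mar}. Concerning (2), Theorem 7.5 says that complexity can be computed with \emph{almost simple} spines. A subpolyhedron of $Q$ is almost simple, and its vertices are among those of $Q$. The operation in (1) is called \emph{drilling} $Q$ along $K$.

We also use the elimination of 1-handles, see \cite{Wall} or \cite[Lemma 6.15 and the remark after it]{RS}.

\begin{teo}\label{trading:teo}
Let $W$ be a manifold of dimension at least $5$, and let $N$ be a component of $\partial W$ such that $\pi_1(N)\to\pi_1(W)$ is onto. Then $W$ is obtained from a collar of $N$ by attaching handles of index at least $2$.
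\end{teo}

\section{Alternating chains}\label{chains:sec}
Let $\wt M$ be the universal cover of $M$, with a fixed orientation. Let $G$ be the deck group and $w\colon G\to\{\pm1\}$ the orientation character. For a $G$-module $E$ we set
$$E_w=E/\langle ge-w(g)e\rangle.$$
The fundamental class $[M]$ lies in $H_n(M,\partial M;\Z^w)=H_n\big(C_*(\wt M,\partial\wt M)_w\big)$.

\subsection{The norm}
Given a non-empty $G$-set $S$, let $\Delta(S)$ be the simplicial complex formed by all finite non-empty subsets of $S$. It is contractible, and its oriented chain complex is $A_k(S)=\bigwedge^{k+1}\Z[S]$. We call $s_0\wedge\dots\wedge s_k$ a \emph{monomial}. It is zero when two entries coincide. For $z\in A_n(S)_w$, let $|z|$ be the least number of monomials whose classes add up to $z$.

Let $S(M)$ be the set of components of $\partial\wt M$ if $M$ has boundary, and let $S(M)=G$ if $M$ is closed. A \emph{labelling} is an equivariant function $\ell\colon\wt M\to S(M)$ that takes the value $s$ on each boundary component $s$. No continuity is required. Labellings exist because $G$ acts freely on $\wt M$.

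Sending a singular simplex with vertices $x_0,\dots,x_k$ to $\ell(x_0)\wedge\dots\wedge\ell(x_k)$ defines an equivariant chain map $\ell_\#$. It kills all simplexes of positive dimension in $\partial\wt M$, and so it induces
$$\ell_*\colon H_n(M,\partial M;\Z^w)\longrightarrow H_n\big(A_*(S(M))_w\big).$$

\begin{lemma}\label{prism:lemma}
Let $\ell,\ell'$ be equivariant functions from $\wt M$ to a $G$-set, which agree on $\partial\wt M$ and are locally constant there. Then $\ell_*=\ell'_*$.
\end{lemma}
\begin{proof}
Send a simplex with vertices $x_0,\dots,x_k$ to
$$\sum_i(-1)^i\,\ell(x_0)\wedge\dots\wedge\ell(x_i)\wedge\ell'(x_i)\wedge\dots\wedge\ell'(x_k).$$
This is an equivariant chain homotopy, and it vanishes on simplexes in $\partial\wt M$.
\end{proof}

\begin{defn}\label{norm:defn}
Set $\alpha(M)=\ell_*[M]$ for any labelling $\ell$. The \emph{alternating norm} $\an M$ is the minimum of $|z|$ over all cycles $z$ representing $\alpha(M)$.
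\end{defn}

Let $T$ be a triangulation of $M$, with lift $\wt T$. Then $\alpha(M)$ is represented by
$$z(T,\ell)=\sum_\sigma\ell_\#(\wt\sigma),$$
where $\sigma$ runs over the $n$-simplexes of $T$ and $\wt\sigma$ is a positively oriented lift. Here it suffices to define $\ell$ on the vertices of $\wt T$. We say that $\sigma$ and $\wt\sigma$ are \emph{rainbow} if the vertices of $\wt\sigma$ have $n+1$ distinct labels. Only rainbow simplexes contribute to the sum.

We write $M^\circ$ for $M$ with the interior of a ball removed.

\begin{lemma}\label{puncture:lemma}
If $M$ is closed and $n\geqslant 3$, then $\an{M^\circ}=\an M$.
\end{lemma}
\begin{proof}
Take as ball an $n$-simplex $\sigma$ of $T$. The universal cover of $M^\circ$ is bounded by the spheres $g\,\partial\wt\sigma$, so $S(M^\circ)=G$. A labelling for $M^\circ$ labels all the vertices of $\wt T$, and $\sigma$ is not rainbow. Hence $\alpha(M^\circ)=\alpha(M)$.
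\end{proof}

\subsection{Degree-one maps}
Let $M^n$ and $N^n$ be both closed or both with boundary. A map $f\colon(M,\partial M)\to(N,\partial N)$ has \emph{degree one} if it respects the orientation characters and $f_*[M]=\pm[N]$. A homotopy equivalence of pairs is an example.

\begin{prop}\label{degree:prop}
If $f\colon M\to N$ has degree one, then $\an N\leqslant\an M$.
\end{prop}
\begin{proof}
A lift $\wt f$ induces a homomorphism of deck groups, and a map $\phi\colon S(M)\to S(N)$ equivariant with respect to it. Lemma \ref{prism:lemma}, applied to $\phi\circ\ell_M$ and $\ell_N\circ\wt f$, gives $\phi_*\alpha(M)=\pm\alpha(N)$. Moreover $\phi$ sends monomials to monomials.
\end{proof}

\subsection{Group homology}
Let $B_k(G)=\Z[G^{k+1}]$ be the homogeneous bar resolution, and let $q\colon B_*(G)\to A_*(G)$ be the projection. If $M$ is closed, let $[M]_G\in H_n(G;\Z^w)$ be the image of $[M]$ under the classifying map. Since $\ell_\#$ factors through $B_*(G)$, we have
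$$\alpha(M)=q_*[M]_G.$$
The following comparison is standard, see also \cite{Pi}.

\begin{prop}\label{bar:prop}
Let $G$ be a group.
\begin{enumerate}
\item There is a homomorphism $a_*\colon H_n(A_*(G)_w)\to H_n(G;\Z^w)$, natural in $(G,w)$, such that $a_*q_*$ is multiplication by $(n+2)!$.
\item If $G$ is torsion-free, then $q_*$ is an isomorphism. Its inverse is induced by a chain map that sends each monomial of degree $k$ to a signed sum of at most $(k+1)!$ tuples.
\end{enumerate}
\end{prop}
\begin{proof}
For $k\leqslant n+1$ set
$$a(g_0\wedge\dots\wedge g_k)=\frac{(n+2)!}{(k+1)!}\sum_{\pi}{\rm sgn}(\pi)\,(g_{\pi(0)},\dots,g_{\pi(k)}),$$
where $\pi$ runs over all permutations. This is an equivariant chain map in those degrees, and $aq$ covers multiplication by $(n+2)!$ on $\Z$. As $B_*(G)$ is a free resolution, (1) follows.

A torsion-free $G$ acts freely on the simplexes of $\Delta(G)$. So $A_*(G)$ is a free resolution too, and we can pick a vertex in each simplex equivariantly. Barycentric subdivision followed by this choice is the chain map required in (2).
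\end{proof}

\section{Spines and cycles}\label{cycles:sec}
In this section we write $S=S(M)$.

\subsection{From spines to cycles}
\begin{teo}\label{lower:teo}
Every manifold satisfies $\an M\leqslant c(M)$.
\end{teo}
\begin{proof}
Let $P$ be a simple spine and $\wt P$ its preimage in $\wt M$. A region of $\wt P$ is either a collar of a boundary component or a ball with trivial stabilizer. We can therefore assign an element of $S$ to every region, equivariantly, so that the collar of $s$ receives $s$. Define a labelling $\ell$ by giving each point, equivariantly, the element assigned to some region whose closure contains it.

Let $T$ triangulate $(M,P)$. For a vertex $v$ of $\wt T$, let $z_v\in A_n(S)$ be the image under $\ell_\#$ of the oriented star of $v$ in $\wt T'$. Then $z(T',\ell)$ is the sum of the $z_v$, with one $v$ taken in each orbit. It suffices to show that $z_v$ is always a monomial, and is zero unless $v$ is a vertex of $\wt P$.

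The closure of a region is a subcomplex of $\wt T$. So all the labels in the star of $v$ come from regions whose closure contains $v$. Hence $z_v=0$, unless $v$ is a vertex of $\wt P$ adjacent to $n+1$ regions $U_0,\dots,U_n$ with distinct labels $s_0,\dots,s_n$.

In that case let $\Delta$ be the simplex spanned by the $s_j$, and set $L=\lk(v,\wt T)$. The link of $v$ in $\wt T'$ is isomorphic to $L'$, with the barycenter of $v*\rho$ corresponding to $\hat\rho$. The labels define a simplicial map $f\colon L'\to\partial\Delta$. By taking boundaries we see that
$$z_v=\deg(f)\,s_0\wedge\dots\wedge s_n.$$

We prove that $\deg f=\pm1$. The local model at a vertex gives a homeomorphism $\theta\colon L\to\partial\Delta$ that sends $L_j=\lk(v,\overline U_j)$ onto the facet opposite to $s_j$. For a simplex $\rho$ of $L$, let $J(\rho)$ be the face of $\Delta$ spanned by the $s_j$ with $\rho\subset L_j$, and let $J^*(\rho)$ be the opposite face. Both are non-empty proper faces. We have $f(\hat\rho)\in J(\rho)$ and $\theta(\rho)\subset J^*(\rho)$, and $J$ reverses inclusions.

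Let $\mu\colon L'\to(\partial\Delta)'$ be the simplicial map sending $\hat\rho$ to the barycenter of $J^*(\rho)$. Both $\mu$ and $\theta$ send each $\rho$ into $J^*(\rho)$, so they are linearly homotopic. Let $\iota$ be the automorphism of $(\partial\Delta)'$ that exchanges the barycenters of opposite faces. On the simplex of $L'$ given by a flag $\rho_0<\dots<\rho_r$, both $f$ and $\iota\mu$ take values in $J(\rho_0)$, so they are linearly homotopic too. Thus $f$ is homotopic to the homeomorphism $\iota\theta$.
\end{proof}

\subsection{From cycles to triangulations}
\begin{prop}\label{realize:prop}
If $n\geqslant 3$, there are a triangulation of $M$ and a labelling with exactly $\an M$ rainbow simplexes.
\end{prop}
\begin{proof}
Let $z=\tau_1+\dots+\tau_k$ represent $\alpha(M)$, where $k=\an M$ and the $\tau_i$ are non-zero monomials. Take a triangulation $T$ with $k$ disjoint $n$-simplexes $\sigma_1,\dots,\sigma_k\subset\inte M$. Their vertices can be labelled freely, so we may choose $\ell$ with $\ell_\#(\wt\sigma_i)=\tau_i$. We regard $\ell$ as an equivariant simplicial map $\wt T\to\Delta(S)$.

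Let $M_0$ be the connected manifold $M\setminus\bigcup\inte\sigma_i$, let $\wt M_0$ be its preimage, and let $X$ be the $(n-1)$-skeleton of $\Delta(S)$. We claim that $\ell|_{\partial\wt M_0}$ extends to an equivariant continuous map $F\colon\wt M_0\to X$.

The complex $X$ is $(n-2)$-connected, and by the Hurewicz theorem $\pi_{n-1}(X)$ is the $G$-module $Z$ of cycles in $A_{n-1}(S)$. The map $\ell$ already sends the $(n-1)$-skeleton of $\wt T$ to $X$, and its obstruction cocycle is $\wt\sigma\mapsto\partial\ell_\#(\wt\sigma)$. Since $G$ acts freely on $\wt M_0$, the claim holds if this cocycle is trivial in the group $H^n(M_0,\partial M_0;Z)$ with local coefficients. Poincar\'e duality identifies this group with $Z_w$, by summing a cocycle over positively oriented lifts of the $n$-simplexes of $M_0$. The obstruction is therefore the image of $z(T,\ell)-z$ under the second map in
$$A_{n+1}(S)_w\stackrel{\partial}{\longrightarrow}A_n(S)_w\stackrel{\partial}{\longrightarrow}Z_w.$$
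The composition is zero, and $z(T,\ell)-z$ lies in the image of the first map because both cycles represent $\alpha(M)$. This proves the claim.

Next we extend $F$ to $\wt M$. Let $\sigma_i^*\subset\inte\sigma_i$ be a smaller concentric simplex. Triangulate the shell $\partial\sigma_i\times[0,1]$ between the two without further vertices, and call $T_1$ the resulting subdivision of $T$. Send each vertex of a lift of $\sigma_i^*$ to the label of the corresponding vertex of the lift of $\sigma_i$, and extend simplicially. The lifts of the shells are mapped to $X$. So $F$ sends to $X$ every point that is not in the interior of a lift of some $\sigma_i^*$.

Finally we approximate $F$ by a simplicial map. Write $\St$ for open stars. The sets $F^{-1}(\St(s))$ form an invariant open cover of $\wt M$, and $M$ is compact. Hence there is an iterated barycentric subdivision $T_2$ of $T_1$ such that each vertex $v$ of $\wt T_2$ has a label $\ell'(v)$ with
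\begin{equation}\label{star:eq}
F\big(\St(v,\wt T_2)\big)\subset\St(\ell'(v)).
\end{equation}
We choose $\ell'$ equivariantly. On a boundary component $s$ the map $F$ is constant, and \eqref{star:eq} forces $\ell'=s$. So $\ell'$ is a labelling.

On the lifts of the $\sigma_i^*$ we make a specific choice. At each barycentric subdivision, send the barycenter of every simplex to one of its vertices. Let $\pi\colon\wt T_2\to\wt T_1$ be the lift of the composition of these simplicial maps, and set $\ell'(v)=F(\pi(v))$. This satisfies \eqref{star:eq}, because $\St(v,\wt T_2)\subset\St(\pi(v),\wt T_1)$ and $F$ is simplicial on the latter star.

By \eqref{star:eq}, the map $F$ sends the interior of a rainbow simplex outside $X$. So every rainbow simplex of $T_2$ lies in some $\sigma_i^*$. At each barycentric subdivision of an $n$-simplex exactly one flag is mapped onto the simplex: its facet must be opposite to the image of the barycenter, and so on by induction. Thus each $\sigma_i^*$ contains exactly one rainbow simplex.
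\end{proof}

\subsection{Dual polyhedra}
\begin{defn}
Let $M$ have boundary. A simple polyhedron $Q\subset\inte M$ is \emph{peripheral} if, for each region $R$, the image of $\pi_1(R)$ in $G$ is conjugate into the image of $\pi_1(N)$ for some component $N$ of $\partial M$.
\end{defn}

\begin{cor}\label{peripheral:cor}
If $n\geqslant 3$ and $M$ has boundary, then $M$ contains a peripheral simple polyhedron with $\an M$ vertices.
\end{cor}
\begin{proof}
Take $T$ and $\ell$ from Proposition \ref{realize:prop}. Let $D(v)$ be the closed star in $\wt T'$ of a vertex $v$ of $\wt T$, and set
$$\wt Q=\bigcup_{\ell(u)\neq\ell(v)}D(u)\cap D(v).$$
This is the polyhedron dual to the partition of the vertices by their labels. By \cite[Proposition 5.4]{Mar}, which is a local statement, it is simple and misses the boundary, and its vertices are the barycenters of the rainbow simplexes. It is $G$-invariant, so it covers a simple polyhedron $Q$ with $\an M$ vertices.

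The cells $D(v)$ that meet a given region of $\wt Q$ all have the same label $s$. The stabilizer of the region therefore fixes $s$. The stabilizer of $s$ is a conjugate of the image of $\pi_1(N)$, where $N$ is the boundary component covered by $s$. Hence $Q$ is peripheral.
\end{proof}

\section{Drilling}\label{drilling:sec}
We now simplify the regions of a peripheral polyhedron. The loops of a region can be homotoped to the boundary of $M$. We drill along the track of the homotopy, and then open the resulting tunnel at its two ends. The track may cross other regions, and even the region it starts from. This does no harm, since the remaining walls of the tunnel are kept.

\begin{lemma}\label{tunnel:lemma}
Let $n\geqslant 4$, let $M$ have boundary, and let $Q$ be a peripheral simple polyhedron with $k$ vertices. There is a possibly disconnected $n$-manifold $Y\subset\inte M$ with $c(Y)\leqslant k$ such that each component $W$ of $M\setminus\inte Y$ contains exactly one component $N$ of $\partial M$, and moreover:
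\begin{enumerate}
\item if $n\geqslant 5$, the map $\pi_1(N)\to\pi_1(W)$ is onto;
\item if $n=4$, the groups $\pi_1(N)$ and $\pi_1(W)$ have the same image in $\pi_1(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add to $Q$ a disjoint parallel copy of $\partial M$. It remains peripheral with $k$ vertices. Its regions are now an open collar $C_N$ for each boundary component $N$, and some open sets $R_1,\dots,R_m\subset\inte M$. We first suppose $n\geqslant 5$.

For each $j$ choose a finite connected graph $\Gamma_j$ and a map $\Gamma_j\to R_j$ that is onto on fundamental groups. Since $Q$ is peripheral and $\pi_1(\Gamma_j)$ is free, this map is homotopic in $\inte M$ to a map into some collar $C_{N(j)}$. We get a map
$$h\colon\bigsqcup_j\Gamma_j\times[0,3]\longrightarrow\inte M$$
that sends $\Gamma_j\times[0,1]$ into $R_j$, surjectively on $\pi_1$, and sends $\Gamma_j\times[2,3]$ into $C_{N(j)}$. The domain has dimension at most two and $n\geqslant 5$. By general position we may assume that $h$ is a PL embedding that misses the 1-skeleton of $Q$.

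Set $K_j=h(\Gamma_j\times[1,2])$ and $K=\bigcup K_j$. Drill $Q$ along $K$, using a triangulation $T$ in which the image of $h$ is also a subcomplex. Let $V=\bigsqcup V_j$ be the regular neighborhood of $K$. By Theorem \ref{tools:teo}(1), the polyhedron $Q_1=(Q\setminus V)\cup\partial V$ is simple with $k$ vertices.

Let $U$ be a region of $Q$ and write $U'=U\setminus V$. The inclusion $U'\to U\setminus K$ is a homotopy equivalence, since we can push away from $K$ along join lines, staying inside each open simplex of $T'$. The inclusion $U\setminus K\to U$ induces bijections on $\pi_0$ and $\pi_1$, because $K$ has codimension at least three. Therefore
\begin{equation}\label{same:eq}
U' \text{ is connected and } \pi_1(U')\to\pi_1(U) \text{ is an isomorphism.}
\end{equation}
In particular the regions of $Q_1$ are the sets $C'_N$, $R'_j$, and $\inte V_j$.

The intersection of $V_j$ with $h(\Gamma_j\times[0,3])$ is a regular neighborhood of $K_j$ in this product. By uniqueness of regular neighborhoods, its frontier consists of two graphs parallel to the ends of $K_j$, say
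$$\Gamma_j^-\subset\partial V_j\cap R_j,\qquad\Gamma_j^+\subset\partial V_j\cap C_{N(j)}.$$
The inclusions $\Gamma_j^-\to R_j$ and $\Gamma_j^+\to V_j$ are onto on fundamental groups.

Let $F_j^\pm$ be the component of $\partial V_j\setminus Q$ that contains $\Gamma_j^\pm$. It is a connected two-sided hypersurface, open in $Q_1$. It has $\inte V_j$ on one side. On the other side $F_j^-$ has $R'_j$, and $F_j^+$ has $C'_{N(j)}$. Using \eqref{same:eq} we find that
\begin{equation}\label{onto:eq}
\pi_1(F_j^-)\to\pi_1(R'_j)\quad\text{and}\quad\pi_1(F_j^+)\to\pi_1(V_j)\quad\text{are onto.}
\end{equation}

Remove all the $F_j^\pm$ from $Q_1$. What remains is a compact subpolyhedron $Q_2$. Let $Y$ be a regular neighborhood of $Q_2$. We have $c(Y)\leqslant k$ by Theorem \ref{tools:teo}(2).

The components of $M\setminus Q_2$ are the sets
$$O_N=C'_N\cup\bigcup_{N(j)=N}\big(F_j^+\cup\inte V_j\cup F_j^-\cup R'_j\big),$$
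one for each boundary component $N$. Each deformation retracts onto the corresponding component $W$ of $M\setminus\inte Y$. The set $O_N$ consists of regions of $Q_1$ glued along connected walls in the pattern of a tree. By van Kampen's theorem, $\pi_1(O_N)$ is generated by the images of the fundamental groups of these regions. By \eqref{onto:eq}, the image of $\pi_1(R'_j)$ lies in that of $\pi_1(V_j)$, which lies in that of $\pi_1(C'_N)$. Finally $\pi_1(C'_N)=\pi_1(N)$ by \eqref{same:eq}. This proves (1).

If $n=4$, we let each $\Gamma_j$ be a point. We choose the arc $h(\Gamma_j\times[0,3])$ so that transport along it carries the image of $\pi_1(R_j)$ in $\pi_1(M)$ into that of $\pi_1(C_{N(j)})$. These arcs can be made disjoint, embedded, and disjoint from the 1-skeleton of $Q$. They have codimension three, so the whole construction applies, except that we lose the first half of \eqref{onto:eq}. Now $\pi_1(O_N)$ is generated by $\pi_1(N)$ and by the groups $\pi_1(R_j)$ transported along the arcs. This gives (2).
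\end{proof}

\begin{teo}\label{main:teo}
Every manifold of dimension $n\geqslant 5$ satisfies $c(M)=\an M$.
\end{teo}
\begin{proof}
By Theorem \ref{lower:teo} we need only prove $c(M)\leqslant\an M$. By Lemma \ref{puncture:lemma} and Theorem \ref{tools:teo}(3) we may suppose that $M$ has boundary.

Corollary \ref{peripheral:cor} and Lemma \ref{tunnel:lemma} give $Y\subset M$ with $c(Y)\leqslant\an M$. By Theorem \ref{trading:teo}, each component of $M\setminus\inte Y$ is built on a component of $\partial M$ with handles of index at least $2$. The dual decompositions build $M$ from $Y$ with handles of index at most $n-2$. Hence $c(M)\leqslant c(Y)$ by Theorem \ref{tools:teo}(3).
\end{proof}

\section{Connected sums and products}\label{sums:sec}
\subsection{Connected sums}
\begin{prop}\label{super:prop}
Let $M$ be a boundary connected sum of $M_1$ and $M_2$, with $n\geqslant 3$. Then $\an M\geqslant\an{M_1}+\an{M_2}$.
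\end{prop}
\begin{proof}
The cover $\wt M$ is a tree of \emph{pieces}. These are copies of $\wt M_1$ and $\wt M_2$, glued along disjoint $(n-1)$-discs in their boundaries. Write $S=S(M)$, and let $S_E$ be the set of boundary components of a piece $E$. Each of them remains connected when the interiors of the gluing discs are removed. It thus determines an element of $S$, and we get a map $i_E\colon S_E\to S$.

We define a map in the other direction. For $x\in\partial\wt M\cap E$, let $p_E(x)$ be the component of $\partial E$ containing $x$. For $x\in\partial\wt M\setminus E$, let it be the component containing the gluing disc that separates $x$ from $E$. This function is locally constant, so it induces $p_E\colon S\to S_E$. The composition $p_{E'}\circ i_E$ is the identity if $E'=E$, and is constant otherwise.

We claim that, given three or more elements of $S$, there is at most one piece $E$ such that $p_E$ is injective on them. Let $E\neq E'$. Let $t\in S_E$ contain the gluing disc that leads towards $E'$, and let $t'\in S_{E'}$ contain the one that leads towards $E$. Every $s\in S$ satisfies $p_E(s)=t$ or $p_{E'}(s)=t'$. Among three elements, two satisfy the same equation. This proves the claim.

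For $k\geqslant 2$ we may thus define
$$\Phi=\sum_E(p_E)_\#\colon A_k(S)\longrightarrow\bigoplus_EA_k(S_E).$$
This map is equivariant and commutes with the boundary operators. By the claim, it sends a monomial to a single monomial, possibly zero. The target is the sum of the $G$-modules induced from $A_k(S(M_1))$ and $A_k(S(M_2))$. So $\Phi$ sends a cycle $z\in A_n(S)_w$ to a pair of cycles $z_i\in A_n(S(M_i))_w$ with $|z_1|+|z_2|\leqslant|z|$.

It remains to see that $\Phi_*\alpha(M)=(\alpha(M_1),\alpha(M_2))$. Labellings for $M_1$ and $M_2$ give an equivariant family $\ell_E\colon E\to S_E$. The functions $i_E\circ\ell_E$ agree on the gluing discs and define a labelling $\ell$ for $M$. For an $n$-simplex $\wt\sigma\subset E$ we have $\Phi\ell_\#(\wt\sigma)=(\ell_E)_\#(\wt\sigma)$. We conclude by summing over a triangulation of $(M,M_1,M_2)$.
\end{proof}

\begin{teo}\label{additive:teo}
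Let $M$ be a connected sum or a boundary connected sum of $M_1$ and $M_2$, with $n\geqslant 5$. Then $c(M)=c(M_1)+c(M_2)$.
\end{teo}
\begin{proof}
For boundary sums, combine Proposition \ref{super:prop} with Theorems \ref{main:teo} and \ref{tools:teo}(4). For ordinary sums, note that $(M_1\#M_2)^\circ$ is a boundary sum of $M_1^\circ$ and $M_2^\circ$, and use Theorem \ref{tools:teo}(3).
\end{proof}

\subsection{Products}
\begin{teo}
Let $M^m$ and $N^n$ be closed with torsion-free fundamental groups, and suppose $m+n\geqslant 5$. Then
$$c(M\times N)\leqslant(m+1)(n+1)(m+n)!\,c(M)\,c(N).$$
\end{teo}
\begin{proof}
Let $G$ and $H$ be the two groups. By Theorem \ref{lower:teo} and Proposition \ref{bar:prop}(2), the classes $[M]_G$ and $[N]_H$ are represented by bar cycles with at most $(m+1)!\,c(M)$ and $(n+1)!\,c(N)$ terms. Their shuffle product represents $[M\times N]_{G\times H}$, and has $\binom{m+n}{m}$ terms for each pair of terms. Now apply $q$ and Theorem \ref{main:teo}.
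\end{proof}

\section{Homotopy type}\label{homotopy:sec}
Proposition \ref{degree:prop} and Theorem \ref{main:teo} give the following at once.

\begin{cor}
Let $n\geqslant 5$. If there is a degree-one map $M\to N$, then $c(N)\leqslant c(M)$. In particular $c(M)$ depends only on the homotopy type of $(M,\partial M)$.
\end{cor}

\subsection{Essential manifolds}
A closed manifold is \emph{inessential} if $[M]_G=0$.

\begin{cor}
Let $M$ be closed, with $n\geqslant 5$ and $\pi_1(M)$ torsion-free. Then $c(M)=0$ if and only if $M$ is inessential.
\end{cor}
\begin{proof}
We have $c(M)=0$ exactly when $q_*[M]_G=0$, and $q_*$ is injective by Proposition \ref{bar:prop}(2).
\end{proof}

\begin{rem}
It is not enough that $\pi_1(M)$ be infinite and virtually torsion-free (compare \cite[Theorem 12.2]{Mar}). For odd $n$, the manifold $\mathbb{RP}^n\#\mathbb{RP}^n$ is essential and has complexity zero.
\end{rem}

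\subsection{Finite fundamental groups}
\begin{cor}
Let $n\geqslant 5$. If $|\pi_1(M)|<n$, or if $M$ is closed and $|\pi_1(M)|\leqslant n$, then $c(M)=0$.
\end{cor}
\begin{proof}
In the closed case $A_n(G)=0$. If $M$ has boundary, take a barycentric subdivision, so that no simplex meets two components of $\partial\wt M$. Label all the interior vertices with elements of a single orbit in $S(M)$. Each simplex then has at most $|G|+1\leqslant n$ labels, and none is rainbow.
\end{proof}

Let $L(p;q_1,\dots,q_d)$ be the quotient of $S^{2d-1}\subset\mathbb C^d$ by the action of $\Z/p$ with weights $q_1,\dots,q_d$, all coprime to $p$.

\begin{teo}
Let $p=2d+1\geqslant 7$ be prime. Then
$$c\big(L(p;q_1,\dots,q_d)\big)=\min\big\{|r|\ :\ r\in\Z,\ r\,q_1\cdots q_d\equiv d!\pmod p\big\}.$$
\end{teo}
\begin{proof}
Call the lens space $L$. We have $G=\Z/p$ and $n=p-2$. The complex $\Delta(G)$ is an $(n+1)$-simplex. The group $G$ acts freely on its boundary $\Sigma$, preserves the orientation, and permutes the $p$ facets transitively. Hence $A_n(G)_w$ is infinite cyclic, generated by the class $e$ of a facet. We have $|re|=|r|$, and the boundaries are the multiples of $pe$.

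A labelled triangulation gives an equivariant simplicial map $f\colon S^n\to\Sigma$. Projecting the equality $f_\#[S^n]=\deg(f)[\Sigma]$ to $A_n(G)_w$ and dividing by $p$, we get $z(T,\ell)=\deg(f)\,e$. So $\an L$ is the least $|r|$ with $r\equiv\deg f\pmod p$.

Every equivariant map $f\colon S^n\to\Sigma$ satisfies $[L]_G=\deg(f)\,[\Sigma/G]_G$, and $[\Sigma/G]_G$ generates $H_n(G)\cong\Z/p$. So we may compute $\deg f$ modulo $p$ using any such map. The sphere $\Sigma$ is equivariantly homeomorphic to the unit sphere of the reduced real regular representation, which has weights $1,\dots,d$. Choose $r_j>0$ with $r_jq_j\equiv j\pmod p$. After normalization, $(z_j)\mapsto(z_j^{r_j})$ is an equivariant map of degree $\pm r_1\cdots r_d$. The result now follows from Theorem \ref{main:teo}.
\end{proof}

For example, the 5-manifolds $L(7;1,1,1)$, $L(7;1,1,3)$, and $L(7;1,1,2)$ have complexity $1$, $2$, and $3$ respectively.

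\section{Gromov norm}\label{gromov:sec}
\begin{teo}\label{gromov:teo}
Let $M$ be orientable.
\begin{enumerate}
\item If every component of $\partial M$ has amenable fundamental group, in particular if $M$ is closed, then $\|M\|\leqslant c(M)$.
\item If $n\geqslant 5$, then $c(M)\leqslant\|M\|_\Z$.
\end{enumerate}
\end{teo}
\begin{proof}
The map $\ell_\#$ sends each singular simplex to a monomial, so $\an M\leqslant\|M\|_\Z$. This gives (2).

For (1) we use bounded cohomology in the manner of \cite{BBFIPP, FM}. We need three standard facts, see \cite{Gr1, Fr}.
\begin{itemize}
\item The norm $\|M\|$ is the supremum of $\langle\beta,[M]\rangle$ over all $\beta\in H^n_b(M,\partial M)$ with $\|\beta\|_\infty\leqslant 1$.
\item The map $H^n_b(M,\partial M)\to H^n_b(M)$ does not increase norms. It is injective here, since amenability gives $H_b^{n-1}(\partial M)=0$.
\item If $G$ acts on $S$ with amenable stabilizers, the invariant bounded alternating functions on $S^{*+1}$ compute $H^*_b(G)\cong H^*_b(M)$ isometrically. The isomorphism is induced by any bounded equivariant cochain map to $C^*_b(\wt M)$ that extends the identity of $\R$.
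\end{itemize}
The last fact applies to $S=S(M)$ and to the dual $\ell^\#$ of $\ell_\#$.

Take $\beta$ with $\|\beta\|_\infty\leqslant 1$, and $\varepsilon>0$. The image of $\beta$ in $H^n_b(M)$ is represented by $\ell^\#\omega$, where $\omega$ is an invariant alternating cocycle on $S^{n+1}$ with $\|\omega\|_\infty\leqslant 1+\varepsilon$. The cocycle $\ell^\#\omega$ vanishes on $\partial\wt M$, so by injectivity it represents $\beta$ itself. For every cycle $z$ in the class $\alpha(M)$ we get
$$\langle\beta,[M]\rangle=\omega(z)\leqslant(1+\varepsilon)|z|.$$
Hence $\|M\|\leqslant\an M$, and Theorem \ref{lower:teo} completes the proof.
\end{proof}

\begin{rem}
In (1) it is not enough that the boundary groups have amenable image in $\pi_1(M)$ (compare \cite[Theorem 13.1]{Mar}). A 4-ball with 2-handles attached has complexity zero, and it has positive Gromov norm if its boundary is hyperbolic.
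\end{rem}

\section{Riemannian geometry}\label{riem:sec}
\subsection{Cusped hyperbolic manifolds}
\begin{cor}
Given $n\geqslant 4$ and $k$, only finitely many $n$-manifolds with $c(M)\leqslant k$ have a complete hyperbolic metric of finite volume on their interior.
\end{cor}
\begin{proof}
The cusp groups are virtually abelian, and the volume is proportional to the Gromov norm \cite{Gr1}. Theorem \ref{gromov:teo}(1), applied to $M$ or to its orientable double cover, therefore bounds the volume in terms of $n$ and $k$. By Wang's theorem \cite{Wang}, finitely many hyperbolic manifolds of dimension $n\geqslant 4$ satisfy such a bound.
\end{proof}

\subsection{Elliptic manifolds}
\begin{teo}
Given $n$ and $k$, only finitely many elliptic $n$-manifolds have complexity at most $k$.
\end{teo}
\begin{proof}
An elliptic manifold is $S^n/G$, where $G<{\rm O}(n+1)$ is finite and acts freely. A finite group has finitely many orthogonal representations of a given dimension, so it suffices to bound $|G|$. If $n$ is even then $|G|\leqslant 2$, so let $n$ be odd. By Jordan's theorem, $G$ has an abelian subgroup whose index is bounded in terms of $n$. This subgroup is cyclic because it acts freely. By Theorem \ref{tools:teo}(5) we may thus assume that $G$ is cyclic, and we write it additively. The class $[M]_G$ generates $H_n(G)$ and has order $|G|$.

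By Theorem \ref{lower:teo}, the class $\alpha(M)$ is represented by a sum $z=\sum_ig_{i0}\wedge\dots\wedge g_{in}$ of at most $k$ non-zero monomials. Let $U$ be the abelian group with generators $x_{ia}$ and with all the relations
$$x_{ia}-x_{ib}=x_{jc}-x_{jd}$$
that the corresponding elements $g_{ia}$ satisfy. Given $n$ and $k$, there are finitely many such presentations. Let $\phi\colon U\to G$ send $x_{ia}$ to $g_{ia}$, and set $z_U=\sum_ix_{i0}\wedge\dots\wedge x_{in}$.

Two ordered facets of the monomials of $z_U$ are translates of each other in $U$ if and only if their images are translates in $G$. So the cancellations that make $z$ a cycle also make $z_U$ a cycle. Proposition \ref{bar:prop}(1) gives
$$(n+2)!\,[M]_G=a_*[z]=\phi_*a_*[z_U].$$
Let $F$ be the torsion subgroup of $U$. Since $G$ is cyclic, $\phi$ factors through $\Z\oplus F$. The group $H_n(\Z\oplus F)=H_n(F)\oplus H_{n-1}(F)$ is annihilated by $|F|$. Hence $|G|$ divides $(n+2)!\,|F|$, which is bounded in terms of $n$ and $k$.
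\end{proof}

\section{Four-manifolds}\label{four:sec}
In dimension four, drilling along a 2-complex can change the fundamental groups of the regions, and Theorem \ref{trading:teo} is not available. We get around both difficulties by surgery, at the price of changing the manifold.

\begin{teo}\label{four:teo}
For every 4-manifold $M$, the sequence $c\big(M\#r(S^2\times S^2)\big)$ is non-increasing in $r$ and is eventually equal to $\an M$.
\end{teo}
\begin{proof}
We have $c(S^2\times S^2)=0$ by Theorem \ref{tools:teo}(3), so the sequence is non-increasing by subadditivity. There is a degree-one map $M\#r(S^2\times S^2)\to M$. By Proposition \ref{degree:prop} and Theorem \ref{lower:teo}, every term is therefore at least $\an M$.

We now find a term that is at most $\an M$. As before we may suppose that $M$ has boundary. Take $Y$ from Corollary \ref{peripheral:cor} and Lemma \ref{tunnel:lemma}, so that $c(Y)\leqslant\an M$. Let $W$ be a component of $M\setminus\inte Y$, containing the boundary component $N$. Decompose $W$ into handles on $N$, with no 0-handles.

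By Lemma \ref{tunnel:lemma}(2), the core of each 1-handle can be closed up, by a path in $N\times\{1\}$, to a loop that is null-homotopic in $M$. Slide one foot of the handle along that path. The union of $N\times[0,1]$ and the 1-handles is now a boundary sum of $N\times[0,1]$ with copies of $S^1\times D^3$, whose cores are null-homotopic in $M$. Surgery along these cores replaces each $S^1\times D^3$ with $D^2\times S^2$. It thus turns $W$ into a manifold built on $N$ with handles of index at least $2$.

Do this for every $W$. The resulting manifold $M_1$ is obtained from $Y$ by attaching handles of index at most $2$, so $c(M_1)\leqslant\an M$. Disjoint null-homotopic circles in a 4-manifold form a trivial link. With suitable framings we therefore have $M_1=M\#r(S^2\times S^2)$ for some $r$, see \cite[Section 5.2]{GS}.
\end{proof}

\begin{cor}
The formula $c(M)=\an M$ holds for all 4-manifolds if and only if complexity is additive under connected sums of 4-manifolds.
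\end{cor}
\begin{proof}
Additivity makes the sequence in Theorem \ref{four:teo} constant. Conversely, if the formula holds, the proof of Theorem \ref{additive:teo} applies in dimension four.
\end{proof}

We do not know whether these two equivalent statements are true.

\end{document}
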